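\documentclass[draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{When Does Feedback Increase the Capacity of a POST Channel?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A POST channel is a finite state channel whose state is its previous output. Feedback is known not to increase the capacity of the binary POST$(a,b)$ channels, or of POST channels close to a surjective memoryless channel. We give a necessary and sufficient condition for feedback to increase the capacity of any connected POST channel. We then solve the binary case completely: for all values of the four parameters, the answer is given by finitely many closed-form inequalities on two $2\times2$ matrices. For larger alphabets we show that, outside a set of measure zero, the two capacities can agree only if the optimal input uses as many letters as there are outputs. In particular, feedback increases the capacity of almost every POST channel with fewer inputs than outputs. Finally, we show that the binary solution has no analogue for general alphabets. Whether feedback increases capacity is undecidable for POST channels with $81$ inputs, $810$ outputs and positive rational transition probabilities.
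\end{abstract}

\section{Introduction}

Feedback leaves the capacity of a discrete memoryless channel unchanged \cite{Shannon56}, and the same holds for modulo-additive noise with memory \cite{Alajaji}. For other channels with memory the comparison is difficult, because the capacity without feedback is usually known only as a limit.

Permuter, Asnani and Weissman \cite{PAW} studied this comparison for POST (Previous Output is the STate) channels. Their main theorem is that feedback does not increase the capacity of POST$(a,b)$, the binary channel whose parameters are $(a,b)$ in one state and $(b,a)$ in the other. This is a two-parameter subfamily of the four-parameter family of binary POST channels; it is also treated in \cite{KC}. They further gave an example, with larger alphabets, in which feedback helps. The feedback capacity of POST channels is well understood \cite{ChenBerger,SSP,SCK}.

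The most general result on equality that we know is due to Zhang, Chen and Wang \cite{ZCW}. They call a memoryless channel \emph{surjective} if its optimal input uses $|\Y|$ letters with linearly independent output distributions, and all other letters satisfy the Kuhn--Tucker inequality strictly. They prove that feedback does not increase capacity in some neighborhood of every such channel. Both \cite{PAW} and \cite{ZCW} thus give sufficient conditions, one through symmetry and one through perturbation.

A small example shows what a full answer has to capture. Let the channel be noiseless after output $0$, and let it be an $S$ channel after output $1$, turning input $0$ into output $1$ with probability $\beta<1$. We will see that feedback is useless when $\beta\le\frac12$ and strictly increases capacity when $\beta>\frac12$.

In this paper we prove the following.
\begin{itemize}
\item For every connected POST channel, the two capacities agree if and only if the optimal output process can be produced exactly, at every block length, by optimal letters chosen without feedback (Theorem~\ref{t_criterion}).
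\item For every binary POST channel this reduces to a closed-form test (Theorem~\ref{t_binary}).
\item For almost every POST channel, equality requires $|\Y|$ letters that are optimal in all states (Theorem~\ref{t_generic}). This gives a converse to the theorem of \cite{ZCW} (Corollary~\ref{c_local}).
\item For general alphabets, equality is undecidable (Theorem~\ref{t_undecidable}).
\end{itemize}

The idea of reproducing the optimal output process without feedback comes from \cite{PAW}, as does the recursion for the required input, which \cite{ZCW} extends to larger square channels. In \cite{PAW} the output condition is identified as necessary and sufficient at a fixed block length. To compare capacities, we show that a failure at one block length forces a loss in rate. The remaining work is to determine when such a failure occurs. Earlier uncomputability results for finite state channels \cite{EPG,GBSP,Majumdar} concern the value of the capacity. In our construction the feedback capacity is explicit, the receiver knows the state, and the alphabets are fixed.

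Section~\ref{s_def} contains the definitions and the optimality conditions with feedback. Section~\ref{s_criterion} proves the general criterion, and Section~\ref{s_binary} applies it to binary channels. Section~\ref{s_generic} treats larger alphabets, and Section~\ref{s_undecidable} proves undecidability. Section~\ref{s_conclusion} lists what remains open. Three supporting lemmas are proved in the appendices.

\section{POST channels, optimality conditions and notation}\label{s_def}

Logarithms are natural and $\bar a=1-a$. The all-ones column vector is $\one$, and inequalities between vectors are entrywise. For a word $w=x_1\cdots x_n$ and matrices $M_x$, we write $M_w=M_{x_1}\cdots M_{x_n}$. The empty word gives the identity.

A POST channel has finite alphabets $\X,\Y$ of size at least two and a kernel
\[
Q(y|x,s)=\Pr\{Y_i=y\mid X_i=x,\,Y_{i-1}=s\}.
\]
We write $Q_{x,s}$ for the pmf $Q(\cdot|x,s)$, and $Q_s$ for the matrix with columns $Q_{x,s}$. The mutual information across $Q_s$ with input pmf $\pi$ is $I(\pi,Q_s)$. The channel is \emph{positive} if all $Q(y|x,s)>0$. It is \emph{connected} if the transition matrix $U$ of the state under i.i.d.\ uniform inputs is irreducible.

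Let $C(s)$ and $C_{fb}(s)$ be the operational capacities, without and with feedback, when the initial state $Y_0=s$ is known at both ends. For indecomposable channels, knowledge of the initial state is immaterial and $C(s)$ is the usual capacity \cite{Gallager}. These include all positive channels, and POST$(a,b)$ with $a+b\neq1$.

Given $g\in\mathbb R$, $h:\Y\to\mathbb R$ and a stochastic matrix $T$ with rows $T_s=T(\cdot|s)$, define
\begin{equation}\label{e_slack}
\rho(x,s)=g+h(s)-D(Q_{x,s}\|T_s)-\sum_y Q(y|x,s)h(y).
\end{equation}
The input $x$ is \emph{tight} in state $s$ if $\rho(x,s)=0$. We call $(g,h,T)$ a \emph{solution} if $\rho\ge0$ and, for every $s$, some pmf $\pi_s$ on the inputs tight in $s$ satisfies $Q_s\pi_s=T_s$. These are the dynamic programming conditions for feedback capacity; see \cite{ChenBerger,SCK}.

\begin{lemma}[Existence of a solution]\label{l_exist}
Every connected POST channel has a solution.
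\end{lemma}

The argument is standard and is given in Appendix~\ref{a_exist}. We will use three properties of a solution.

First, the divergences in \eqref{e_slack} are finite. Hence $T(y|s)>0$ whenever $Q(y|x,s)>0$ for some $x$, and $T$ is irreducible.

Second, averaging \eqref{e_slack} over $\pi_s$ gives
\begin{equation}\label{e_poisson}
g+h(s)-(Th)(s)=I(\pi_s,Q_s).
\end{equation}
So $g=0$ if every $\pi_s$ is a point mass.

Third, averaging \eqref{e_slack} over uniform $x$ gives $g+h(s)-(Uh)(s)\ge I(\mathrm{uniform},Q_s)$. Averaging this over the stationary law of $U$ shows that $g>0$ whenever some $Q_s$ has two different columns.

\section{A necessary and sufficient condition}\label{s_criterion}

Fix a solution, and let $T_s^n(y^n)=\prod_{i=1}^nT(y_i|y_{i-1})$ with $y_0=s$. For a pmf $P$ on $\X^n$, used without feedback from state $s$, define
\begin{equation}\label{e_delta}
\Delta(P,s)=D(P_{Y^n}\|T^n_s)+\E\sum_{i=1}^n\rho(X_i,Y_{i-1}).
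\end{equation}
Thus $\Delta(P,s)=0$ means that the output is the Markov chain $T$ and that only tight inputs are used. Since $\Delta$ is continuous in $P$, the minimum $\Delta_n(s)=\min_P\Delta(P,s)$ is attained.

\begin{theorem}[Criterion for equality of the capacities]\label{t_criterion}
For a connected POST channel, $C_{fb}(s)=g$ for all $s$, and exactly one of the following holds.
\begin{enumerate}
\item $\Delta_n(s)=0$ for all $n$ and $s$. In this case $C(s)=g$ for all $s$.
\item For some $n$, the number $\delta_n=\min_s\Delta_n(s)$ is positive. In this case $C(s)\le g-\delta_n/n$ for all $s$.
\end{enumerate}
\end{theorem}

We may therefore write $C=C_{fb}$ or $C<C_{fb}$ without naming the initial state.

\begin{IEEEproof}
Consider a code, with or without feedback, carrying a message $W$. Then
\begin{align}
I(W;Y^n)&=\E\sum_{i=1}^n\log\frac{Q(Y_i|X_i,Y_{i-1})}{T(Y_i|Y_{i-1})}-D(P_{Y^n}\|T_s^n)\nonumber\\
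&=ng+h(s)-\E h(Y_n)-D(P_{Y^n}\|T_s^n)-\E\sum_{i=1}^n\rho(X_i,Y_{i-1}),\label{e_identity}
\end{align}
where the second line follows from \eqref{e_slack} by telescoping. By Fano's inequality, $C_{fb}(s)\le g$ and
\begin{equation}\label{e_converse}
C(s)\le g-\liminf_{n\to\infty}\Delta_n(s)/n.
\end{equation}

\emph{Achievability.} Suppose $\Delta(P,s)=0$. The information density is then
\[
\imath=\sum_{i=1}^n\log\frac{Q(Y_i|X_i,Y_{i-1})}{T(Y_i|Y_{i-1})}.
\]
Add $h(Y_i)-h(Y_{i-1})-g$ to the $i$th term. The result is bounded, and its conditional mean given $(X^n,Y^{i-1})$ is $-\rho(X_i,Y_{i-1})=0$. Hence $\E(\imath-ng)^2=O(n)$. By Shannon's bound \cite{Shannon57}, for every $J$ and every $\gamma>0$ there is a code with $J$ words and average error at most $\Pr\{\imath\le\log J+\gamma\}+e^{-\gamma}$. So in case 1 every rate below $g$ is achievable without feedback.

With feedback, take as input letters the maps $u:\Y\to\X$, and send $u(Y_{i-1})$ at time $i$. This defines another POST channel. Choosing the maps i.i.d., with $u(s)\sim\pi_s$ for each $s$, gives $\Delta=0$ on that channel. The preceding argument then shows that $C_{fb}(s)=g$.

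\emph{The dichotomy.} Given $Y^m=y^m$, the later outputs are produced from state $y_m$ by the later inputs, still without feedback. The chain rule for divergence therefore gives, for $m<n$,
\begin{equation}\label{e_chain}
\Delta(P,s)=\Delta(P_{X^m},s)+\sum_{y^m}\Pr\{Y^m=y^m\}\,\Delta\big(P_{X_{m+1}^n|Y^m=y^m},\,y_m\big).
\end{equation}
In particular, $\Delta_n(s)$ is nondecreasing in $n$, and $\delta_{m+n}\ge\delta_m+\delta_n$.

Suppose $\Delta_n(s)>0$ for some $n$ and $s$. From any state $s'$ there is a path to $s$ of positive $T$-probability, say of length $m$. If $\Delta_{m+n}(s')$ were zero, the output would follow this path with positive probability, and \eqref{e_chain} would give $\Delta_n(s)=0$. So $\Delta_{m+n}(s')>0$. By monotonicity, $\delta_N>0$ for some $N$. Superadditivity gives $\delta_n\ge\lfloor n/N\rfloor\delta_N$ for all $n$, and \eqref{e_converse} completes the proof.
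\end{IEEEproof}

The criterion becomes explicit when $|\X|=|\Y|$ and every $Q_s$ is invertible. Define the positive matrix
\begin{equation}\label{e_K}
K(s,y)=\exp\Big(-\sum_xH(Q_{x,s})\,Q_s^{-1}(x,y)\Big).
\end{equation}
Let $\lambda$ be its Perron eigenvalue and let $z>0$ satisfy $Kz=\lambda z$. Put
\begin{align}
T(y|s)&=\frac{K(s,y)z(y)}{\lambda z(s)},\label{e_T}\\
M_x(s,y)&=Q_s^{-1}(x,y)\,T(y|s).\label{e_M}
\end{align}
The columns of $Q_s^{-1}$ sum to one, so $\sum_xM_x=T$. For a memoryless channel, $\log\lambda$ is Muroga's expression for the capacity \cite{Muroga}.

\begin{lemma}[Invertible channels]\label{l_invertible}
Suppose every $Q_s$ is invertible.
\begin{enumerate}
\item Let $T$ be any stochastic matrix, and define $M_x$ by \eqref{e_M}. Exactly one real function on $\X^n$ is mapped to $T_s^n$ by the channel started in $s$, namely $p_s(w)=(M_w\one)(s)$.
\item All inputs are tight in all states if and only if $g=\log\lambda$, $h=\log z$ up to a constant, and $T$ is given by \eqref{e_T}.
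\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For part 1, use induction on $n$. A function $p$ on $\X^n$ is mapped to $T_s^n$ if and only if, for each $y$, the function $w\mapsto\sum_xQ(y|x,s)p(xw)$ is mapped to $T(y|s)T_y^{n-1}$ from state $y$. By the induction hypothesis this means
\begin{equation}\label{e_recursion}
\sum_xQ(y|x,s)\,p(xw)=T(y|s)\,p_y(w)\qquad\text{for all }y,w.
\end{equation}
Applying $Q_s^{-1}$ gives $p(xw)=(M_xM_w\one)(s)$.

For part 2, tightness of all inputs says that
\[
\sum_yQ(y|x,s)\big[\log T(y|s)-h(y)+h(s)+g\big]=-H(Q_{x,s})\qquad\text{for all }x,s.
\]
By invertibility this is equivalent to $T(y|s)=K(s,y)e^{h(y)-h(s)-g}$. The rows of this matrix sum to one if and only if $e^h$ is a positive eigenvector of $K$ with eigenvalue $e^g$.
\end{IEEEproof}

\section{Binary POST channels with and without feedback}\label{s_binary}

\subsection{The closed-form test}

Let $\X=\Y=\{0,1\}$. Writing $q_x=Q(1|x,s)$ and $H_b$ for the binary entropy, \eqref{e_K} reads
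\[
\log K(s,0)=\frac{q_0H_b(q_1)-q_1H_b(q_0)}{q_1-q_0},\qquad
\log K(s,1)=\frac{\bar q_1H_b(q_0)-\bar q_0H_b(q_1)}{q_1-q_0}.
\]
So $\lambda$, $T$, $M_0$ and $M_1$ are elementary functions of the four channel parameters. For a $2\times2$ matrix $M$ with real eigenvalues $\lambda_-(M)\le\lambda_+(M)$, put
\[
M^\sharp=M-\lambda_-(M)I.
\]
The next lemma replaces the infinitely many conditions $M_w\one\ge0$ by finitely many. Common invariant cones of $2\times2$ matrices were characterized in \cite{RSS}. Here the cone must also contain $\one$ and lie in the nonnegative quadrant, and Appendix~\ref{a_cone} gives a direct proof.

\begin{lemma}[Nonnegativity of all products]\label{l_cone}
Let $M_0,M_1$ be real $2\times2$ matrices whose sum is a stochastic matrix with positive entries. Then $M_w\one\ge0$ for every binary word $w$ if and only if the following condition holds.

\smallskip
\noindent$(\star)$ We have $M_0\one\ge0$ and $M_1\one\ge0$. In addition, either $M_0\one$ is a multiple of $\one$, or, for all $x\in\{0,1\}$ and all $M\in\{M_0,M_1,M_0M_1,M_1M_0\}$,
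\begin{enumerate}
\item[(a)] $M$ has real eigenvalues and $\tr M\ge0$;
\item[(b)] $M^\sharp\one\ge0$ and $M_xM^\sharp\one\ge0$;
\item[(c)] $\tr(M_{1-x}M_x^\sharp)\ge0$.
\end{enumerate}

If $M_0$ and $M_1$ have nonnegative traces and determinants, then $(\star)$ holds if and only if, for both $x$, the matrix $M_x$ has real eigenvalues and $M_x^\sharp\one\ge0$.
\end{lemma}

\begin{theorem}[All binary POST channels]\label{t_binary}
Consider any POST channel with binary input and binary output.
\begin{enumerate}
\item If $Q_0$ or $Q_1$ is singular, feedback does not increase capacity.
\item If both are invertible, then $C=C_{fb}$ if and only if the matrices defined by \eqref{e_K}--\eqref{e_M} satisfy $(\star)$. In that case $C=C_{fb}=\log\lambda$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
A binary channel that is not connected has an absorbing state, whose matrix is singular. At most $n+1$ output sequences of length $n$ can then occur, so both capacities are zero.

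Suppose the channel is connected and $Q_s$ is singular. Both columns of $Q_s$ equal $T_s$, and both inputs are tight in $s$. Hence i.i.d.\ inputs with law $\pi_{1-s}$ give $\Delta=0$. This proves part 1.

Now let both matrices be invertible, so that the channel is connected. If $(\star)$ holds, then $M_w\one\ge0$ for all $w$. By Lemma~\ref{l_invertible}, the triple $(\log\lambda,\log z,T)$ is a solution with $\pi_s(x)=(M_x\one)(s)$, and $\Delta_n(s)=0$ for all $n$ and $s$. Theorem~\ref{t_criterion} gives $C=C_{fb}=\log\lambda$.

Conversely, suppose $C=C_{fb}$, and take any solution. Its matrix $T$ is positive, and $g>0$. We claim that both inputs are tight in both states. Otherwise some state $s$ has a single tight input $x$. Take $P$ on $\X^2$ with $\Delta(P,s)=0$. Then $X_1=x$ almost surely, so $Y_1$ is independent of $X_2$. Since $Y_1=s$ has positive probability, also $X_2=x$ almost surely. Both values of $Y_1$ occur, so $x$ is tight in each state $y$ and $T_y=Q_{x,y}$. Now \eqref{e_poisson} gives $g=0$, a contradiction.

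By Lemma~\ref{l_invertible}, the solution is therefore given by \eqref{e_T}, and the pmfs with $\Delta=0$ must be $w\mapsto(M_w\one)(s)$. These are nonnegative, so $(\star)$ holds.
\end{IEEEproof}

\subsection{Two families}

The first family consists of the channels in which the input that favors output $1$ changes with the state.

\begin{corollary}[Oppositely oriented states]
If $\det Q_0\cdot\det Q_1<0$, then $C=C_{fb}$ if and only if there is a solution with $\pi_0=\pi_1$.
\end{corollary}

\begin{IEEEproof}
If $\pi_0=\pi_1$, then i.i.d.\ inputs give $\Delta=0$. For the converse, label the inputs so that $\det Q_0>0$. By \eqref{e_M}, $M_0$ has positive diagonal and nonpositive off-diagonal entries, while $M_1$ has nonpositive diagonal and positive off-diagonal entries. So each of the four terms of $\tr(M_0M_1)$ is nonpositive. They all vanish only if both states are noiseless, in which case $M_0\one=\frac12\one$. Hence $(\star)$ forces $M_0\one$ to be a multiple of $\one$, that is, $\pi_0=\pi_1$.
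\end{IEEEproof}

The second family removes the symmetry from the POST$(\alpha)$ channel of \cite{PAW}. In state $0$ the channel is a $Z$ channel, with $Q(0|0,0)=1$ and $Q(0|1,0)=\alpha$. In state $1$ it is an $S$ channel, with $Q(1|1,1)=1$ and $Q(1|0,1)=\beta$. By relabeling we may assume $\alpha\le\beta$.

\begin{corollary}[$Z$ and $S$ channels with different parameters]
Let $0\le\alpha\le\beta<1$ and $\Omega=\alpha^{\alpha/\bar\alpha}\beta^{\beta/\bar\beta}$, with $0^0=1$. Then $C=C_{fb}$ if and only if
\begin{equation}\label{e_ZS}
4\beta\Omega\le1\qquad\text{and}\qquad 1-\sqrt{1-4\beta\Omega}\le2\sqrt{\bar\beta\Omega/\bar\alpha}.
\end{equation}
In that case the capacity is $\log\big(1+\sqrt{\bar\alpha\bar\beta\Omega}\big)$.
\end{corollary}

\begin{IEEEproof}
Put $\omega=\sqrt{\bar\alpha\bar\beta\Omega}$. The matrix $K$ has unit diagonal and off-diagonal entries $\bar\alpha\alpha^{\alpha/\bar\alpha}$ and $\bar\beta\beta^{\beta/\bar\beta}$. Hence $\lambda=1+\omega$ and
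\[
\lambda M_0=\begin{bmatrix}1&-\alpha\omega/\bar\alpha\\ \omega/\bar\beta&0\end{bmatrix},\qquad
\lambda M_1=\begin{bmatrix}0&\omega/\bar\alpha\\ -\beta\omega/\bar\beta&1\end{bmatrix}.
\]
These matrices have trace $1$ and determinants $\alpha\Omega$ and $\beta\Omega$, so the last part of Lemma~\ref{l_cone} applies. Their eigenvalues are all real if and only if $4\beta\Omega\le1$.

In that case the larger eigenvalue of $M_x$ has a positive eigenvector, and $M_x^\sharp\one$ is a multiple of it. So it suffices to check one entry of each $M_x^\sharp\one$. The two conditions are
\[
\lambda_-(\lambda M_0)\le\omega/\bar\beta,\qquad \lambda_-(\lambda M_1)\le\omega/\bar\alpha.
\]
The first always holds, because $\lambda_-(\lambda M_0)\le\sqrt{\alpha\Omega}\le\sqrt\Omega\le\omega/\bar\beta$. The second is the second inequality in \eqref{e_ZS}.
\end{IEEEproof}

When $4\beta\Omega\le1$, we have $1-\sqrt{1-4\beta\Omega}\le2\sqrt{\beta\Omega}$. So the second inequality in \eqref{e_ZS} follows from the first whenever $\bar\alpha\beta\le\bar\beta$.

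For $\alpha=\beta$, the bound $\log\alpha\le-2\bar\alpha/(1+\alpha)$ gives $\beta\Omega\le e^{-2}<\frac14$, which recovers the POST$(\alpha)$ theorem of \cite{PAW}. For $\alpha=0$, the quantity $\beta\Omega=\beta^{1/\bar\beta}$ is increasing and equals $\frac14$ at $\beta=\frac12$. This gives the threshold stated in the introduction.

\section{POST channels with larger alphabets}\label{s_generic}

We now show that, up to a set of measure zero, equality of the capacities always comes from a square invertible subchannel.

\begin{theorem}[Almost every POST channel]\label{t_generic}
Fix $\X$ and $\Y$. For all kernels outside a set of Lebesgue measure zero, and for any solution, the following are equivalent.
\begin{enumerate}
\item $C=C_{fb}$.
\item There is a set $A\subseteq\X$ of exactly $|\Y|$ inputs, all tight in every state, such that the matrices \eqref{e_K}--\eqref{e_M} of the channel restricted to $A$ satisfy $M_w\one\ge0$ for every word $w$ over $A$.
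\end{enumerate}
In particular, if $|\X|<|\Y|$, then feedback increases the capacity of almost every POST channel.
\end{theorem}

For $|\Y|=2$ and any input alphabet, Lemma~\ref{l_cone} turns statement 2 into a closed-form test. The proof of the theorem rests on the following dimension count, proved in Appendix~\ref{a_null}.

\begin{lemma}[Exceptional kernels]\label{l_null}
Let $k=|\Y|$ and $a=|A|\ge2$. Consider the positive kernels with input alphabet $A$ such that any $\min(a,k)$ columns of each $Q_s$ are linearly independent, and such that some solution has all $\pi_s$ of full support.
\begin{enumerate}
\item If $a>k$, these kernels form a null set.
\item If $a<k$, those for which this solution also satisfies
\begin{equation}\label{e_inclusion}
\big(T(y|s)\pi_y(x)\big)_{y\in\Y}\in\operatorname{range}Q_s\qquad\text{for all }x\in A,\ s\in\Y
\end{equation}
form a null set.
\end{enumerate}
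\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{t_generic}]
Discarding a null set, we assume that $Q$ is positive and that any $\min(|\X|,|\Y|)$ columns of each $Q_s$ are linearly independent. Statement 2 implies statement 1 by Lemma~\ref{l_invertible} and Theorem~\ref{t_criterion}.

Suppose $C=C_{fb}$. Let $\mathcal P_n(s)$ be the set of pmfs $P$ on $\X^n$ with $\Delta(P,s)=0$. It is nonempty and convex. Let $A$ be the set of letters that occur with positive probability at some time $i\ge2$, under some member of some $\mathcal P_n(s)$.

For $P\in\mathcal P_n(s)$ and any $y^{i-1}$, the conditional law of $X_i^n$ given $Y^{i-1}=y^{i-1}$ lies in $\mathcal P_{n-i+1}(y_{i-1})$, by \eqref{e_chain}. Since $Q$ is positive, it has the same support as the unconditional law of $X_i^n$. This has two consequences:
\begin{itemize}
\item Every $\mathcal P_n(y)$ contains a pmf supported on $A^n$.
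\item For every $x\in A$ and every $y$, some member of $\mathcal P_1(y)$ is supported on $A$ and gives $x$ positive mass.
\end{itemize}
Averaging over $x$, we may take every $\pi_y$ to have support exactly $A$. So all letters of $A$ are tight in all states. Also $|A|\ge2$, because $g>0$.

Suppose $|A|<|\Y|$, and take $P\in\mathcal P_2(s)$ supported on $A^2$. By independence of the columns, the law of $X_2$ given $Y_1=y$ is $\pi_y$. Hence
\[
\sum_{x'\in A}Q(y|x',s)P(x',x)=T(y|s)\pi_y(x),
\]
so the channel restricted to $A$ satisfies \eqref{e_inclusion}.

By Lemma~\ref{l_null} and Fubini's theorem, applied to the finitely many possible sets $A$, we have $|A|=|\Y|$ outside a null set. Lemma~\ref{l_invertible} then identifies the member of $\mathcal P_n(s)$ supported on $A^n$ as $w\mapsto(M_w\one)(s)$. This gives statement 2.
\end{IEEEproof}

\begin{corollary}[Nearly memoryless channels]\label{c_local}
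Let $W$ be a memoryless channel whose capacity-achieving output pmf $T_W$ is positive. Suppose fewer than $|\Y|$ inputs satisfy $D(W_x\|T_W)=C(W)$. Then feedback increases the capacity of almost every POST channel in some neighborhood of $W$.
\end{corollary}

\begin{IEEEproof}
Let a sequence of POST channels tend to $W$, and take the solutions constructed in Appendix~\ref{a_exist}. The hitting times used there stay bounded, so we may pass to a subsequence along which $(g,h,T)$ and the $\pi_s$ converge. The limit solves the Bellman equation \eqref{e_bellman} for $W$, whose right side does not depend on $s$. So in the limit $h$ is constant, $g=C(W)$ and $T_s=T_W$. Therefore $\rho(x,s)\to C(W)-D(W_x\|T_W)$. It follows that all channels near $W$ have fewer than $|\Y|$ tight inputs in each state, and Theorem~\ref{t_generic} applies.
\end{IEEEproof}

The corollary also applies to some square channels. Let $W$ have columns $(0.8,0.1,0.1)$, $(0.1,0.8,0.1)$ and $(0.4,0.4,0.2)$. Then $T_W=(0.45,0.45,0.1)$, and the three divergences are approximately $0.310$, $0.310$ and $0.044$. The third input is unused, and it stays unused under small perturbations.

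This example corrects a remark in \cite{ZCW}, where almost every memoryless channel with $|\X|\ge|\Y|$ is said to be surjective. It also shows that the conclusion drawn there for almost all approximately memoryless channels fails for ternary alphabets. The main theorem of \cite{ZCW}, which assumes surjectivity, is not affected.

\section{Is there a finite test for every alphabet?}\label{s_undecidable}

One would like to have a version of Lemma~\ref{l_cone}, or at least an algorithm, for every alphabet size. We show that there is none.

\begin{theorem}[Undecidability]\label{t_undecidable}
No algorithm decides whether $C=C_{fb}$ for positive POST channels with rational transition probabilities, $|\X|=81$ and $|\Y|=810$. This remains true if all transition probabilities are required to lie within any fixed positive distance of $1/810$.
\end{theorem}

We reduce from the Post correspondence problem. An instance consists of pairs $(u_i,u_i')$, $i=1,\dots,5$, of words over $\{1,2\}$. A \emph{match} is a nonempty sequence $i_1,\dots,i_n$ with $u_{i_1}\cdots u_{i_n}=u'_{i_1}\cdots u'_{i_n}$. Neary \cite{Neary} proved that the existence of a match is undecidable for five pairs. The encoding by matrices that begins the next subsection is classical in the theory of probabilistic automata \cite{Paz,BC}. Our task is to realize it in a channel whose optimal output process is known exactly.

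\subsection{A signed input process}

Let $[u]$ be the value of the word $u$ in base $3$. Since the digits are $1$ and $2$, this value determines $u$. The affine map
\[
(r,r')\mapsto\big(3^{|u_i|}r+[u_i],\ 3^{|u'_i|}r'+[u'_i]\big)
\]
acts linearly on the vector $(1,r,r',r^2,rr',r'^2)$. Let $B_i$ be the $7\times7$ integer matrix obtained by adding a zero row and a zero column to the matrix of this action. Put
\[
a=(-1,0,0,1,-2,1,1),\qquad b=(1,0,0,0,0,0,1).
\]
Then $a\cdot b=0$. For a nonempty word $w=i_n\cdots i_1$,
\[
a\cdot B_wb=\big([u_{i_1}\cdots u_{i_n}]-[u'_{i_1}\cdots u'_{i_n}]\big)^2-1.
\]
So there is no match if and only if $a\cdot B_wb\ge0$ for all $w$.

We use the maximum norm, for which $|a\cdot\xi|\le6\|\xi\|$. Let $\Lambda\ge1$ be an integer bounding the operator norms of the $B_i$, and set
\[
\kappa=10^{-3},\qquad\varepsilon=5\cdot10^{-5},\qquad\delta=10^{-6}/\Lambda.
\]
On vectors $p=(p_0,\eta,\xi)\in\mathbb R\times\mathbb R\times\mathbb R^7$ define the linear functionals
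\[
R_9=\eta+a\cdot\xi,\qquad R_x=\frac{p_0-R_9}8+\xi_x\quad(1\le x\le7),\qquad R_8=\frac{p_0-R_9}8-\sum_{i=1}^7\xi_i.
\]
They form a basis of the dual space, and their sum is $p_0$. Define linear maps by
\begin{align*}
L_ip&=\big(R_i(p),\ \delta\Lambda\eta,\ \delta B_i\xi\big),&&1\le i\le5,\\
L_6p&=R_6(p)\,(1,0,\delta b),\\
L_xp&=R_x(p)\,(1,0,0),&&x=7,9,\\
L_8p&=\Big(R_8(p),\ \varepsilon p_0-5\delta\Lambda\eta,\ -\delta\sum_{i=1}^5B_i\xi-\delta R_6(p)b\Big).
\end{align*}
Let $v=(1,\varepsilon,0)$. The first coordinate of $L_xp$ is $R_x(p)$, every $R_x(v)$ is positive, and
\begin{equation}\label{e_sumL}
\sum_{x=1}^9L_xp=p_0\,v.
\end{equation}

\begin{lemma}[Encoding of the instance]\label{l_encoding}
If there is a match, the first coordinate of $L_wv$ is negative for some word $w$ over $\{1,\dots,9\}$. If there is no match, then $R_x(L_wv)\ge0$ for all $x$ and $w$.
\end{lemma}

\begin{IEEEproof}
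For a word $w$ over $\{1,\dots,5\}$, the first coordinate of $L_9L_wL_6v$ is $R_6(v)\,\delta^{|w|+1}\,a\cdot B_wb$. This proves the first claim.

Suppose there is no match. Let $\mathcal K$ be the cone of vectors $p$ satisfying $|\eta|\le\kappa p_0$, $\|\xi\|\le\kappa p_0$ and
\begin{equation}\label{e_cone}
\Lambda^{|w|}\eta+a\cdot B_w\xi\ge0\qquad\text{for all words $w$ over }\{1,\dots,5\}.
\end{equation}
It contains $v$. On $\mathcal K$ we have $0\le R_9\le7\kappa p_0$ and, for $x\le8$,
\[
R_x\ge(1-7\kappa)p_0/8-7\kappa p_0\ge p_0/10.
\]
In particular $0\le R_x\le p_0$ for all $x$. It remains to show that each $L_x$ preserves $\mathcal K$.

This is immediate for $L_7$ and $L_9$. For $L_6$ it follows from $\delta\le\kappa$ and $a\cdot B_wb\ge0$. For $L_i$ with $i\le5$, the new coordinates $\eta'$ and $\xi'$ have norm at most $10^{-6}\kappa p_0\le\kappa R_i(p)$. Moreover, \eqref{e_cone} for $L_ip$ and the word $w$ is $\delta$ times \eqref{e_cone} for $p$ and the word $wi$.

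For $L_8$, the new coordinates satisfy
\[
4\cdot10^{-5}p_0\le\eta'\le10^{-4}p_0\le\kappa R_8(p),\qquad\|\xi'\|\le2\cdot10^{-6}p_0.
\]
So the norm constraints hold, and $\Lambda^{|w|}\eta'+a\cdot B_w\xi'\ge\Lambda^{|w|}(\eta'-6\|\xi'\|)\ge0$.
\end{IEEEproof}

\subsection{The channel}

{\it Proof of Theorem~\ref{t_undecidable}:} Identify $\{1,\dots,9\}$ with $\mathbb Z_9$, and let $\Sigma=\mathbb Z_9\cup\{*\}$. For a rational $\theta\in(0,1)$ define
\[
f_*(p)=p_0,\qquad f_y(p)=p_0+\theta\big(R_y(p)-R_y(v)p_0\big)\quad(y\in\mathbb Z_9).
\]
The nine functionals $f_y$ form a basis with average $f_*$, and $f_\sigma(v)=1$ for all $\sigma\in\Sigma$. Put $P_\sigma(w)=f_\sigma(L_wv)$.

If there is no match, Lemma~\ref{l_encoding} gives $P_\sigma\ge0$ for all $\sigma$, since $f_y\ge(1-\theta)p_0\ge0$ wherever all the $R_x$ are nonnegative. If there is a match, then $P_*$ takes a negative value, and hence so does some $P_y$.

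As $\theta\to0$, the functional $f_\sigma L_x$ tends to $R_x$. So for small $\theta$, the family $(f_\sigma L_x)_x$ is a basis for each $\sigma$. Let $(\zeta_{x,\sigma})_x$ be its dual basis, and set
\[
q_{x,\sigma}(y)=\tfrac19f_y(\zeta_{x,\sigma}).
\]
By \eqref{e_sumL}, $\sum_xf_\sigma L_x=f_*$, so $f_*(\zeta_{x,\sigma})=1$. Hence $q_{x,\sigma}$ sums to one and tends to the uniform pmf as $\theta\to0$. Also $P_\sigma(x)\to R_x(v)>0$.

By trying $\theta=\frac12,\frac14,\dots$ we can therefore compute a $\theta$ for which all $P_\sigma(x)$ are positive and all $q_{x,\sigma}$ are positive rational pmfs, as close to uniform as we wish. For each $\sigma$ the matrix $[q_{x,\sigma}(y)]$ is invertible, because the $f_y$ form a basis.

Expand $L_wv$ in the basis $(\zeta_{x,\sigma})_x$, and apply $f_y$ and $f_*$. This gives
\begin{equation}\label{e_base}
\sum_xq_{x,\sigma}(y)P_\sigma(xw)=\tfrac19P_y(w),\qquad\sum_xP_\sigma(xw)=P_*(w).
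\end{equation}

The $90$ pmfs $q_{x,\sigma}$ may have different entropies, so uniform outputs need not be optimal for them. We now equalize the entropies. For each pair $(x,\sigma)$, list the pmfs belonging to the other $89$ pairs as $q^1_{x,\sigma},\dots,q^{89}_{x,\sigma}$. The inputs of the final channel are pairs $(x,t)\in\mathbb Z_9^2$, and its outputs are pairs $(j,y)\in\{0,\dots,89\}\times\mathbb Z_9$. The \emph{class} of the state $(j,y)$ is $y$ if $j=0$, and $*$ otherwise. For a state $s$ of class $\sigma$, define
\[
Q\big((j,y)\,\big|\,(x,t),s\big)=\frac1{90}\begin{cases}q_{x,\sigma}(y),&j=0,\\ q^j_{x,\sigma}(y-t),&j\neq0.\end{cases}
\]
This channel is positive and rational, and its entries tend to $1/810$ as $\theta\to0$. All its columns are permutations of one vector, whose entropy we call $H_0$. So all inputs are tight for $g=\log810-H_0$, $h=0$ and uniform $T$.

From a state of class $\sigma$, give the word $x^n$ the weight $P_\sigma(x^n)$, and let the $t_i$ be i.i.d.\ uniform and independent of it. By \eqref{e_base}, the joint weight of the first output $(j,y)$ and the remaining word $x_2^n=w$ is $P_{\sigma'}(w)/810$, where $\sigma'$ is the class of $(j,y)$. By induction, the output is uniform.

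For $n=1$ the weights are positive, so $(g,0,T)$ is a solution. If there is no match, the weights are nonnegative for all $n$, and Theorem~\ref{t_criterion} gives $C=C_{fb}$.

Conversely, suppose $C=C_{fb}$. For every $n$ and every state $(0,y_0)$, some input pmf produces uniform outputs. Let $P$ be its marginal on $x^n$. Considering the output sequences with $j_1=\dots=j_n=0$, we obtain
\[
\sum_{x^n}P(x^n)\prod_{i=1}^nq_{x_i,y_{i-1}}(y_i)=9^{-n}\qquad\text{for all }y^n.
\]
By \eqref{e_base}, $P_{y_0}$ satisfies the same equations. Lemma~\ref{l_invertible}, applied to the $9\times9$ POST channel $q$, shows that $P_{y_0}=P\ge0$. This holds for all $y_0$ and $n$, so there is no match.

We have computed from the instance a channel for which $C=C_{fb}$ if and only if the instance has no match. \hfill\IEEEQED

Duplicating an input, or splitting an output into two equally likely copies that act as the same state, changes neither capacity. So the problem is also undecidable for all larger alphabets.

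\section{Conclusion and further research}\label{s_conclusion}

We have determined exactly which binary POST channels benefit from feedback, and we have given an exact criterion for all connected POST channels. The criterion fails almost everywhere when there are fewer inputs than outputs, and for large alphabets no algorithm can test it.

Two questions remain open. We have not computed $C$ when $C<C_{fb}$; there Theorem~\ref{t_criterion} gives only upper bounds. We also do not know the smallest alphabets for which equality is undecidable. The sizes $81$ and $810$ were not optimized, and we do not know whether the ternary case is decidable.

\appendices

\section{Proof of Lemma~\ref{l_exist}}\label{a_exist}

For $0<\beta<1$, the contraction principle gives a function $V_\beta$ with $0\le V_\beta\le\log|\Y|/(1-\beta)$ and
\[
V_\beta(s)=\max_\pi\Big\{I(\pi,Q_s)+\beta\sum_y(Q_s\pi)(y)V_\beta(y)\Big\}.
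\]
Taking $\pi$ uniform shows that $V_\beta\ge\beta UV_\beta$. Let $\tau$ be the time that the chain $U$, started in $s$, takes to hit $y$. By optional stopping,
\[
V_\beta(s)\ge\E[\beta^\tau]V_\beta(y)\ge V_\beta(y)-\E[\tau]\log|\Y|.
\]
Fix a state $s_0$. Along some sequence $\beta\to1$, we therefore have $(1-\beta)V_\beta(s_0)\to g$ and $V_\beta-V_\beta(s_0)\to h$. In the limit,
\begin{equation}\label{e_bellman}
g+h(s)=\max_\pi\Big\{I(\pi,Q_s)+\sum_y(Q_s\pi)(y)h(y)\Big\}.
\end{equation}
Let $\pi_s$ be a maximizer, and put $T_s=Q_s\pi_s$. The Kuhn--Tucker conditions for this concave problem say that $\rho(x,s)\ge0$, with equality on the support of $\pi_s$. \hfill\IEEEQED

\section{Proof of Lemma~\ref{l_cone}}\label{a_cone}

If $M_0\one$ is a multiple of $\one$, then so is $M_1\one=\one-M_0\one$, and the main claim is immediate. In this case $M_x$ has a real eigenvalue with eigenvector $\one$. Hence both of its eigenvalues are real and $M_x^\sharp\one\ge0$. If its trace and determinant are nonnegative, then also $M_x\one\ge\lambda_-(M_x)\one\ge0$. This proves the last statement of the lemma in this case. From now on, neither $M_0\one$ nor $M_1\one$ is a multiple of $\one$.

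\emph{Necessity.} Let $\mathcal C$ be the closed convex cone generated by the vectors $M_w\one$. It lies in the nonnegative quadrant, is invariant under $M_0$ and $M_1$, and is not a ray. So it is generated by two independent vectors. In this basis, $M_0$, $M_1$ and their products have nonnegative entries.

A nonnegative $2\times2$ matrix $M$ has real eigenvalues, and $\lambda_-(M)$ is at most each of its diagonal entries. So $M^\sharp$ is also nonnegative in this basis. Conditions (a) and (c) follow. Condition (b) follows because $M^\sharp$ and $M_x$ preserve $\mathcal C$.

\emph{Sufficiency.} Let $T=M_0+M_1$, and let $\mu>0$ be its stationary row vector. We use the following facts about $2\times2$ matrices.
\begin{itemize}
\item If $N=M^\sharp$, then $N$ has rank at most one and $\tr N\ge0$. Also $MN=NM=\lambda_+(M)N$, and $NBN=\tr(NB)N$ for every $B$.
\item If $M$ has real eigenvalues and nonnegative trace and determinant, then $\lambda_-(M)\ge0$. So every power of $M$ is a nonnegative combination of $I$ and $M^\sharp$.
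\item If $\det M<0$ and $\tr M\ge0$, then $M^2=(\tr M)M-(\det M)I$ is a nonnegative combination of $M$ and $I$.
\end{itemize}

{\bf Case 1: both determinants are nonnegative.} Put $N_x=M_x^\sharp$ and $v_x=N_x\one$. The vectors $v_x$ are nonnegative and nonzero. With $\kappa=1-\lambda_-(M_0)-\lambda_-(M_1)$, we have $v_0+v_1=\kappa\one$, so $\kappa>0$. Further,
\[
N_xv_x=(\tr N_x)v_x,\qquad N_xv_{1-x}=c_xv_x,\qquad\text{where }c_x=\kappa-\tr N_x.
\]
Multiplying $\mu(N_0+N_1)=\kappa\mu$ by $v_1$ gives $c_0\,\mu v_0=c_1\,\mu v_1$. So $c_0$ and $c_1$ have the same sign. Their sum is $2-\tr T>0$, so both are positive.

The cone generated by $v_0$ and $v_1$ therefore contains $\one$ and is invariant under each $N_x$, hence under each $M_x$. This gives $M_w\one\ge0$ for all $w$. Besides the signs of the traces and determinants, we used only that the $M_x$ have real eigenvalues and that $M_x^\sharp\one\ge0$. Together with necessity, this proves the last statement of the lemma.

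{\bf Case 2: exactly one determinant is negative.} Write $\{M_0,M_1\}=\{A,B\}$ with $\det A\ge0>\det B$. Put $N=A^\sharp$ and $v=N\one\ne0$. The vectors $\one$, $B\one$, $v$ and $Bv$ are nonnegative by $(\star)$. The cone they generate is invariant under $B$, by the third fact. Also,
\[
N\one=v,\qquad Nv=(\tr N)v,\qquad NBv=\tr(NB)\,v,\qquad NB\one=N(\one-A\one)=(1-\lambda_+(A))v.
\]
Here $\tr(NB)\ge0$ by (c). Moreover, $\lambda_+(A)\le1$, because
\[
0\le\mu Bv=\mu(T-A)v=(1-\lambda_+(A))\,\mu v.
\]
So the cone is invariant under $N$, and hence under $A$.

{\bf Case 3: both determinants are negative.} By the third fact, every $M_w$ is a nonnegative combination of products in which the two letters alternate. Each such product has the form $G^n$ or $M_xG^n$, with $G\in\{M_0M_1,M_1M_0\}$. Since $\det G>0$, condition (a) and the second fact apply to $G$. So $M_w\one$ is a nonnegative combination of the vectors $\one$, $M_x\one$, $G^\sharp\one$ and $M_xG^\sharp\one$. All of these are nonnegative by $(\star)$. \hfill\IEEEQED

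\section{Proof of Lemma~\ref{l_null}}\label{a_null}

\emph{Parametrization.} Take a kernel and a solution as in the lemma. Then $T$ is positive, and $c_s=I(\pi_s,Q_s)>0$ for every $s$. By \eqref{e_poisson}, the pair $(T,c)$ determines $g$, and it determines $h$ up to a constant. This dependence is linear in $c$ and analytic in $T$.

Tightness of $x$ in state $s$ reads
\[
D(Q_{x,s}\|T_s)+\langle Q_{x,s}-T_s,h\rangle=c_s.
\]
So $Q_{x,s}=T_s+\tau d_{x,s}$, where $d_{x,s}$ is a Euclidean unit vector whose entries sum to zero, and $\tau>0$ solves
\begin{equation}\label{e_root}
D(T_s+\tau d_{x,s}\|T_s)+\tau\langle d_{x,s},h\rangle=c_s.
\end{equation}
The left side is convex in $\tau$ and vanishes at $0$. Hence a positive root is unique and simple.

Consider the parameters $(T,c,d)$, with $T$ and $c$ positive, for which all these roots exist and give positive columns. By the implicit function theorem they form an open set, on which the kernel is an analytic function of the parameters. The space of kernels has dimension $ka(k-1)$.

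\emph{The case $a>k$.} The parameters range over a manifold of dimension
\[
k(k-1)+k+ka(k-2)=ka(k-1)-k(a-k).
\]
This is less than $ka(k-1)$, so the image is a null set.

\emph{The case $a<k$.} In each state, the directions $(d_{x,s})_{x\in A}$ span a space of dimension $a-1$ and satisfy a linear relation with positive coefficients. Let $\mathcal D$ be the set of such tuples. A tuple is specified by $a-1$ independent unit vectors in a space of dimension $k-1$, together with $a-1$ positive weights summing to one, which determine the last direction. Since $a-1<k-1$, the set $\mathcal D$ is a connected analytic manifold. Its dimension is $(a-1)(k-2)+a-2$.

Let $\mathcal U$ be the set of admissible parameters whose directions lie in $\mathcal D$ in every state. Its dimension is exactly $ka(k-1)$. On $\mathcal U$ the columns of each $Q_s$ are linearly independent, and the $\pi_s$ are analytic functions.

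We claim that $\mathcal U$ is connected. Replacing $c$ by $tc$, with $0<t<1$, replaces $h$ by $th$. At the old root $\tau$, the left side of \eqref{e_root} becomes
\[
(1-t)D(T_s+\tau d_{x,s}\|T_s)+tc_s>tc_s.
\]
So there is a new root in $(0,\tau)$, and the scaled point stays in $\mathcal U$.

Now join two points of $\mathcal U$ by a path in the connected manifold of all parameters with directions in $\mathcal D$. Choose $\tau_0>0$ such that every $T_s+\tau_0d_{x,s}$ is positive along the path. The divergence at $\tau_0$ is at least $\tau_0^2/2$ by Pinsker's inequality. Hence, for small $t$, the scaled path has all its roots in $(0,\tau_0)$ and lies in $\mathcal U$. This proves the claim.

Condition \eqref{e_inclusion} is the vanishing of finitely many minors, which are analytic on $\mathcal U$. It suffices to find one point of $\mathcal U$ where it fails. Indeed, it then holds only on a null subset of $\mathcal U$, and a smooth map between manifolds of equal dimension sends null sets to null sets.

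Let every $T_s$ be the uniform pmf $u$, and let all $c_s$ equal one small constant. Then $h$ is constant, so the columns of each state depend only on the directions chosen for that state. We first choose a tuple in $\mathcal D$ for which the input pmf is not uniform.

If $a=2$, take the directions $\pm d$, with $d$ proportional to $(k-1,-1,\dots,-1)$. Then
\[
D(u+\tau d\|u)-D(u-\tau d\|u)=-\tfrac{k^2}3\tau^3\sum_yd(y)^3+O(\tau^5),
\]
and the sum is nonzero because $k\ge3$. So the two roots differ, and the input pmf is not uniform.

If $a\ge3$, take any tuple. If its input pmf is uniform, rotate one direction slightly within the span of the tuple. One column moves while the others stay fixed, so the average of the columns is no longer $u$. The new input pmf is therefore not uniform.

Use this tuple in every state, and permute the inputs in one state so that the vector $(\pi_y(x))_y$ is nonconstant for some $x$. Permuting the outputs in a state $s$ changes none of the $\pi_y$. The range of $Q_s$ is a proper subspace that contains $\one$. On the other hand, $\one$ and the permutations of a nonconstant vector span $\mathbb R^k$. So, after a suitable permutation of the outputs in state $s$, the range of $Q_s$ does not contain $(\pi_y(x))_y$. At this point of $\mathcal U$, condition \eqref{e_inclusion} fails. \hfill\IEEEQED

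\end{document}
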